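# Small Willmore minimizers by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamm and Metzger proved that in a closed Riemannian three-manifold the Willmore energy has a smooth spherical minimizer for each small prescribed area, and that these minimizers concentrate at maxima of the scalar curvature. We give a short, self-contained proof. Smooth candidates come from the implicit function theorem, and we compare them directly with all competitors. No weak immersions, conformal parametrizations or regularity theory for minimizers are needed.

## 1. Introduction

Let $(M,g)$ be a closed smooth Riemannian three-manifold with scalar curvature $\operatorname{Sc}$. A *surface* is a $C^2$ immersion of a closed two-manifold of any topology, possibly disconnected or non-orientable. We write $H$ for the average of the principal curvatures, so that $H=1$ on the unit sphere $S^2\subset\mathbb R^3$ with its outer normal. The Willmore energy is
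$$W(\Sigma)=\int_\Sigma H^2\,d\mu .$$
The functional of [LM2] is $2W$. We prove the main theorem of that paper in the following form.

**Theorem A.** *For every sufficiently small $a=4\pi r^2$, the energy $W$ attains its minimum among all surfaces of area $a$. Every minimizer is a smooth embedded sphere with $H>0$, of the form*
$$\{\exp_p(re^{u(\theta)}\theta):\theta\in T_pM,\ |\theta|=1\},$$
*where $\|u\|_{C^j}\le C_jr^2$ for all $j$ and $\operatorname{Sc}(p)\ge\max\operatorname{Sc}-Cr$.*

*Thus for any sequence $a_i\to0$ the minimizers are smoothly asymptotic to geodesic spheres whose centres converge, along a subsequence, to a maximum point of $\operatorname{Sc}$.*

### Earlier proofs

- Lamm and Metzger [LM2] obtain a weak minimizer using the conformal parametrizations of De Lellis and Müller [DM]. They prove smoothness by Simon's regularity method [Si], as adapted in [KMS]. Positivity of $H$ and concentration then come from integral curvature estimates and [LM1].
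- Chen and Li [CL] independently obtain a minimizer among $W^{2,2}$ conformal spheres, by bubble-tree compactness.
- Mondino and Rivière [MR] minimize among bubble trees of weak branched spheres, and prove regularity by conservation laws and integrability by compensation.

The last two works allow higher codimension, and [MR] allows any area; we do not treat those extensions. A parabolic approach due to Mattuschka is reported in [LMS]. Laurain and Mondino [LaM] prove smooth convergence for small constrained critical spheres of low energy. Critical spheres near nondegenerate critical points of $\operatorname{Sc}$ are constructed by the implicit function theorem in [IMM, LMS], following Ye [Ye]. That construction alone does not give global minimality.

### What is new

In Section 2 we construct a smooth sphere $S_{p,r}$ of area $4\pi r^2$ around every point $p$. Call $p$ a *centre* of a surface $\Sigma$ if it minimizes $q\mapsto\int_\Sigma\operatorname{dist}(q,\cdot)^2\,d\mu$ on $M$. Our contribution is a direct proof of the following inequality, from which Theorem A follows in a few lines.

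**Theorem B.** *There are $\varepsilon,r_0>0$ such that the following holds for $0<r<r_0$. If $\Sigma$ has area $4\pi r^2$, energy $W(\Sigma)\le4\pi+\varepsilon$ and centre $p$, then*
$$W(\Sigma)\ \ge\ W(S_{p,r})+r^{-4}\int_\Sigma\operatorname{dist}(\cdot,S_{p,r})^2\,d\mu. \tag{1}$$

To my knowledge (1) is new for general $M$. In Euclidean space, stability is known in stronger norms [DM, LS, BZ].

The idea is that, for any ambient vector field $X$, completing a square gives
$$W(\Sigma)\ge\int_\Sigma\big(\operatorname{div}_\Sigma X-\langle X,\nu\rangle^2\big)\,d\mu,$$
with equality when $H=\langle X,\nu\rangle$. The right side involves only tangent planes, so the genus and curvature of the competitor need no control. We choose $X$ to give equality on $S_{p,r}$. The right side is then a small perturbation of area in the round $S^3$, with $S_{p,r}$ as the equator, and a Poincaré inequality finishes the proof.

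We use only textbook tools: expansions in normal coordinates, the divergence theorem, the area formula, weak compactness of measures, Schauder theory, and the spectrum and Green function of $S^2$.

## 2. The candidates

For an orthonormal basis $b$ of $T_pM$, the *chart at $p$* is $x\mapsto\exp_p(r\sum x^ib_i)$. In it we always use the rescaled metric $r^{-2}g$, written $g_{b,r}$. Rescaling does not change $W$.

The coefficients of $g_{b,r}$ are $g_{ij}(rx)$, where $g_{ij}$ are those of $g$ in normal coordinates. They are smooth in $(b,r,x)$, also across $r=0$. On bounded sets, $g_{b,r}=\delta+O(r^2)$ in every $C^j$, uniformly in $b$. A surface in the chart is *normalized* if
$$\int_\Sigma d\mu=4\pi,\qquad\int_\Sigma x\,d\mu=0.$$
Write $S[u]=\{e^{u(\theta)}\theta:\theta\in S^2\}$. The next lemma is a standard Lyapunov–Schmidt reduction; compare [Ye, IMM, LMS].

**Lemma 1.** *For small $r$ and every $b$ there are $u\in C^\infty(S^2)$ and an affine function $\ell(x)=\ell_0+\ell_1\cdot x$, with $\|u\|_{C^j}+|\ell_0|+|\ell_1|\le C_jr^2$, such that $S[u]$ is normalized and is critical among radial graphs for*
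$$L(\Sigma)=W(\Sigma)+\int_\Sigma\ell\,d\mu.$$
*Its image $S_{p,r}\subset M$ is independent of the basis and has $H>0$. The function $w(p,r)=W(S_{p,r})$ is smooth, and uniformly in $p$,*
$$w(p,r)=4\pi-\tfrac{2\pi}{3}\operatorname{Sc}(p)\,r^2+O(r^3). \tag{2}$$

*Proof.* Define the Euler–Lagrange expression $P$ by $\frac{d}{ds}\big|_{0}L(S[u+s\phi])=\int_{S^2}P\phi$. The map
$$(u,\ell)\longmapsto\Big(P,\ \int_{S[u]}d\mu-4\pi,\ \int_{S[u]}x\,d\mu\Big)$$
is smooth from a neighbourhood of $0$ in $C^{4,1/2}(S^2)\times\mathbb R^4$ to $C^{0,1/2}(S^2)\times\mathbb R^4$. It depends smoothly on $(b,r)$, and its value at $(0,0)$ is $O(r^2)$.

In Euclidean space the first variation of $W$ is $-\Delta H-|A^\circ|^2H$, where $A^\circ$ is the trace-free second fundamental form. The linearization of $H$ at $S^2$ is $-\frac12(\Delta+2)u$. So for $r=0$ the derivative of our map at $(0,0)$ is
$$(u,\ell)\longmapsto\Big(\tfrac12\Delta(\Delta+2)u+2\ell_0+3\ell_1\cdot\theta,\ \ 2\int_{S^2}u,\ \ 3\int_{S^2}u\,\theta\Big).$$
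This is an isomorphism, because $\Delta(\Delta+2)$ has kernel $\Lambda=\operatorname{span}\{1,\theta^1,\theta^2,\theta^3\}$ and is invertible on $\Lambda^\perp$.

The implicit function theorem gives a unique small zero $(u,\ell)=O(r^2)$, depending smoothly on $(b,r)$. All constants are uniform since the frame bundle is compact. Uniqueness gives independence of the basis. The Schauder bootstrap for the elliptic equation $P=0$ gives smoothness and the $C^j$ bounds. In particular $H=1+O(r^2)>0$ in the chart.

Since $S^2$ is critical for the Euclidean energy, $W(S[u])=W(S[0])+O(r^4)$. On the geodesic sphere $S[0]$, both $H$ and the area density equal $1-\frac{r^2}{6}\operatorname{Ric}_p(\theta,\theta)+O(r^3)$. Now (2) follows from $\int_{S^2}\operatorname{Ric}_p(\theta,\theta)=\frac{4\pi}{3}\operatorname{Sc}(p)$. ∎

## 3. The rough shape of a competitor

For an ambient vector field $X$, put
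$$Q_X=\operatorname{div}_\Sigma X-\langle X,\nu\rangle^2.$$
For any smooth function $f$, the formula $\int\operatorname{div}_\Sigma(fX)=2\int fH\langle X,\nu\rangle$ gives
$$\int_\Sigma f\,(H-\langle X,\nu\rangle)^2+\int_\Sigma f\,Q_X=\int_\Sigma fH^2-\int_\Sigma\langle\nabla^\Sigma f,X\rangle. \tag{3}$$
No term depends on the sign of the unit normal $\nu$.

In this section distances and balls refer to $r^{-2}g$, with $r$ small. Let $d$ be the distance from a point $y$. On $\{d\le100\}$ we have $\nabla^2(d^2/2)=\mathrm{Id}+O(r^2d^2)$. Hence the field $X_{y,\rho}=\nabla\log(\rho^2+d^2)$ satisfies
$$|X_{y,\rho}|\le\frac2d,\qquad Q_{X_{y,\rho}}=\frac{4+O(r^2d^2)}{\rho^2+d^2}-\frac{4d^2}{(\rho^2+d^2)^2}=\frac{4\rho^2}{(\rho^2+d^2)^2}+O(r^2). \tag{4}$$
As $\rho\to0$, the last fraction concentrates at $y$, with mass $4\pi$ on each sheet of $\Sigma$ through $y$.

The next lemma is a form of the Li–Yau inequality [LY] and of Simon's diameter bound [Si].

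**Lemma 2.** *For small $r$, a surface with $g$-area $4\pi r^2$ and $W\le5\pi$ is connected and embedded. In the chart at any centre it is normalized and lies in $\{|x|\le40\}$.*

*Proof.* Let $\Sigma'$ be a component with $m\ge1$ sheets through $y$. Choose $0\le f\le1$ equal to $1$ on $B_5(y)$, supported in $B_{10}(y)$, with $|\nabla f|\le2/5$. Apply (3) to $\Sigma'$ and $X_{y,\rho}$, drop the square, and let $\rho\to0$:
$$\int_{\Sigma'\cap B_{10}(y)}H^2\ge4\pi\big(m-\tfrac4{25}-Cr^2\big)\ge3\pi m.$$
Since $W<6\pi$, there is only one component, $m=1$, and no two such balls are disjoint. Thus $\operatorname{diam}\Sigma\le20$.

Comparing a centre $p$ with a point of $\Sigma$ shows $\operatorname{dist}(p,\Sigma)\le20$, so $\Sigma\subset\overline B_{40}(p)$. The function minimized by $p$ is therefore smooth near $p$. Its gradient at $p$ is $-2\int_\Sigma x\,d\mu$, which must vanish. ∎

We next prove a sequential version of the equality case in Willmore's inequality; compare [LS, §2].

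**Lemma 3.** *Let $r_k\to0$, and let $\Sigma_k$ have $g$-area $4\pi r_k^2$ with $\limsup W(\Sigma_k)\le4\pi$. View each $\Sigma_k$ in the chart at a centre. Along a subsequence, $\sup_{\Sigma_k}\big||x|-1\big|\to0$ and $\Sigma_k$ encloses the origin.*

*Proof.* By Lemma 2, $\Sigma_k$ bounds a bounded domain in $\mathbb R^3$. Let $\nu$ be its outer normal. Use (3) with $f=1$ and $X=X_{y,\rho}$. Dropping the square gives the first estimate below. Letting $\rho\to0$ and using Fatou's lemma gives the second:
$$\mu_k(B_\rho(y))\le C\rho^2\quad(|y|\le40),\qquad\sup_{y\in\Sigma_k}\int_{\Sigma_k}(H-\langle X_{y,0},\nu\rangle)^2\to0. \tag{5}$$

*Passing to a limit.* Along a subsequence, $\Sigma_k$ converges in Hausdorff distance to a compact set $K$. The push-forward of $\mu_k$ under $(x,\nu,H)$ converges weakly to a measure $V$ on $K\times S^2\times\mathbb R$, whose variables we call $(x,n,h)$. Since $\int H^2$ is bounded, no mass is lost, and $V$ has mass $4\pi$.

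The set $K$ is not contained in a line or circle. Otherwise $O(1/\rho)$ balls of radius $\rho$ would cover $\Sigma_k$ for large $k$, and (5) would give $4\pi\le C\rho$ for every small $\rho$.

In particular, there are points $y_k,y_k'\in\Sigma_k$ that stay a positive distance apart. At each point of $\Sigma_k$, one of $|X_{y_k,0}|$ and $|X_{y_k',0}|$ is at most $C$. By (5), $|H|\le C+\sigma_k$ with $\|\sigma_k\|_{L^2(\mu_k)}\to0$. Consequently
$$\int H^2\,d\mu_k\to\int h^2\,dV\le4\pi,\qquad\int H_+^2\,d\mu_k\to\int h_+^2\,dV. \tag{6}$$

*The limit lies on a sphere.* Multiply the integrand in (5) by the bounded function $d^4$. Since the metrics converge smoothly, $d^2\to|x-y|^2$ in $C^1$. We obtain
$$h\,|x-y|^2=2(x-y)\cdot n\qquad\text{for all }(x,n,h)\in\operatorname{spt}V,\ y\in K.$$
This says that $K$ lies on the sphere with centre $x-n/h$ and radius $1/|h|$, or on a plane if $h=0$. As $K$ lies in no line or circle, all these spheres or planes coincide. In particular $|h|$ is constant on $\operatorname{spt}V$.

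*Radius and orientation.* We use Willmore's Gauss map argument [Wi]. A superscript $0$ denotes Euclidean quantities. Let $\Sigma_k^+$ be the set where the second fundamental form $A^0$ is nonnegative. Maximizing linear functions on $\Sigma_k$ shows that $\nu^0$ maps $\Sigma_k^+$ onto $S^2$. Hence
$$4\pi\le\int_{\Sigma_k^+}\det A^0\,d\mu^0\le\int_{\Sigma_k^+}(H^0)^2\,d\mu^0.$$
We have $H=H^0+O(r_k^2)(1+|A^0|)$, and $|A^0|\le2H^0$ on $\Sigma_k^+$. So (6) gives $\int h_+^2\,dV\ge4\pi\ge\int h^2\,dV$. Since $|h|$ is constant and $V$ has mass $4\pi$, we get $h=1$ on $\operatorname{spt}V$.

Thus $K$ lies on a unit sphere whose centre $c$ equals $x-n$ on $\operatorname{spt}V$. Normalization gives $\int x\,dV=0$, and the divergence theorem gives $\int n\,dV=0$. Hence $c=0$.

Finally, the enclosed volume $\frac13\int x\cdot\nu^0\,d\mu^0$ tends to $\frac13\int x\cdot n\,dV=\frac{4\pi}{3}$. The enclosed domain therefore cannot lie in the thin shell containing $\Sigma_k$, so it contains the ball inside that shell. ∎

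## 4. Surfaces in a thin cylinder

Give $N=S^2\times[-1,1]$ the product metric and coordinates $(\theta,t)$, and let $S=\{t=0\}$. Let $\Sigma\subset\{|t|<\eta\}$, with $\eta<1$, be a connected embedded surface separating the two boundary spheres. It need not be a graph.

Let $\Omega$ be the region below $\Sigma$. Write the unit normal pointing out of $\Omega$ as $n=n'+J\partial_t$, with $n'$ tangent to $S^2$, and let $dA$ be the area measure of $\Sigma$. Define
$$E=\int_\Sigma(1-J)\,dA=\frac12\int_\Sigma|n-\partial_t|^2\,dA,\qquad T=\int_\Sigma t^2\,dA.$$
Put $\chi=\mathbf 1_\Omega-\mathbf 1_{\{t<0\}}$ and $v(\theta)=\int_{-1}^1\chi(\theta,t)\,dt$. Then $|v|\le\eta$. If $\Sigma$ is a graph, $v$ is its height function.

For a vector field $Z$ on $N$, the divergence theorem gives
$$\int_\Sigma Z\cdot n-\int_SZ\cdot\partial_t=\int_N\chi\operatorname{div}Z. \tag{7}$$
Let $\phi$ be a function and $Y$ a vector field on $S^2$. Taking $Z=\phi\,\partial_t$, $Z=\phi t\,\partial_t$ and $Z=Y$ yields
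$$\int_\Sigma\phi J=\int_{S^2}\phi,\qquad\int_\Sigma\phi\,tJ=\int_{S^2}\phi v,\qquad\int_\Sigma Y\cdot n'=\int_{S^2}v\operatorname{div}Y. \tag{8}$$
In particular $\Sigma$ has area $4\pi+E$.

For a $C^2$ function $G$ on the unit tangent bundle of $N$, let $I_G(\Sigma)=\int_\Sigma G(\theta,t,n)\,dA$. Let $G'$ be the first variation of $I_G$ at $S$, defined by $\frac d{ds}\big|_0I_G(\{t=s\phi\})=\int_{S^2}G'\phi$. Write $\|\cdot\|$ for the norm of $L^2(S^2)$ and $\Pi$ for the orthogonal projection onto $\Lambda$.

**Lemma 4.** *With an absolute constant $C$:*

(a) $\|G'\|_\infty\le C\|G\|_{C^2}$, *and* $\ \big|I_G(\Sigma)-I_G(S)-\int_{S^2}G'v\big|\le C\|G\|_{C^2}(E+T)$.

(b) $\|v\|^2\le\|\Pi v\|^2+(\frac13+C\eta^2)E$.

(c) $T\le\|v\|^2+3\eta^2E$.

Parts (b) and (c) extend Fuglede's spectral argument [Fu] beyond graphs. Hensel and Laux [HL] prove related estimates for an averaged height, by slicing and mollification. In our setting a short duality argument suffices.

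*Proof.* (a) Expand $G$ in $(t,n)$ at $(0,\partial_t)$. Since $1-J=\frac12|n-\partial_t|^2$, Taylor's formula can be written
$$G=\alpha(\theta)J+\beta(\theta)\,tJ+Y(\theta)\cdot n'+R,\qquad|R|\le C\|G\|_{C^2}(t^2+1-J).$$
The bound also holds for $n$ far from $\partial_t$, because there $1-J$ is bounded below. By (8),
$$I_G(\Sigma)=I_G(S)+\int_{S^2}(\beta+\operatorname{div}Y)\,v+\int_\Sigma R.$$
Applying this to the graphs $t=s\phi$ shows that $G'=\beta+\operatorname{div}Y$. Both claims follow.

(b) Let $z=v-\Pi v$, so $|z|\le C\eta$. Using the heat flow, choose smooth functions $z_i\perp\Lambda$ with $|z_i|\le C\eta$ and $z_i\to z$ in $L^2$. Put $Y=\nabla\Delta^{-1}z_i$.

The eigenvalues of $-\Delta$ on $\Lambda^\perp$ are at least $6$, so $\|Y\|^2\le\frac16\|z_i\|^2$. The gradient of the Green function is integrable, so $|Y|\le C\eta$. By (8),
$$\int_\Sigma|Y|^2=\int_{S^2}|Y|^2+\int_\Sigma|Y|^2(1-J)\le\tfrac16\|z_i\|^2+C\eta^2E.$$
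Using (8) again, with Cauchy–Schwarz and $\int_\Sigma|n'|^2\le2E$,
$$\Big(\int_{S^2}vz_i\Big)^2=\Big(\int_\Sigma Y\cdot n'\Big)^2\le2E\big(\tfrac16\|z_i\|^2+C\eta^2E\big).$$
In the limit, $\|z\|^4\le\frac13E\|z\|^2+C\eta^2E^2$. If $\|z\|^2\le E/3$ we are done. Otherwise, divide by $\|z\|^2$.

(c) By (7) with $Z=t^2\partial_t$,
$$T\le\eta^2E+\int_\Sigma t^2J=\eta^2E+\int_{S^2}\Big(\int_{-1}^12t\chi\,dt\Big).$$
Almost every vertical line meets $\Sigma$ transversally, and the signs of $J$ at its crossings alternate. If there is one crossing, the inner integral equals $v^2$. If there are more, it is at most $2\eta^2$ and the line meets $\{J<0\}$. By the area formula, the base points of these lines have measure at most $\int_{\{J<0\}}|J|\le E$. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

Suppose the theorem is false. Then there are $r_k\to0$ and surfaces $\Sigma_k$ of area $4\pi r_k^2$, with centres $p_k$ and $W(\Sigma_k)\le4\pi+1/k$, that violate (1). Work in the charts at $p_k$, pass to the subsequence of Lemma 3, and drop the index $k$.

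Let $u$, $\ell$ and $L$ be as in Lemma 1. Introduce coordinates $(\theta,t)\in N$ by
$$x=e^{t+u(\theta)}\theta.$$
Then $S_{p,r}$ becomes $S$. By Lemmas 2 and 3, $\Sigma$ is as in Section 4, with $\eta\to0$. The metric $g_{b,r}$ becomes a metric $\gamma$ on $N$, which converges smoothly to the Euclidean metric $e^{2t}(g_{S^2}+dt^2)$. Below, $H$, $\nu$, $d\mu$, $Q_X$ and $\langle\cdot,\cdot\rangle$ refer to $\gamma$, while $n$ and $dA$ refer to the product metric.

*Step 1: completing the square.* Let $H_S$ and $\nu_S$ be the mean curvature and outer normal of $S$, and set
$$X=\kappa(\theta)\,\frac{2}{1+e^{2t}}\,\partial_t,\qquad\kappa=\frac{H_S}{\langle\partial_t,\nu_S\rangle}.$$
Then $\langle X,\nu\rangle=H$ on $S$. The quantity $(Q_X+\ell)\,d\mu/dA$ depends only on the point and the tangent plane, so it is a smooth function $F(\theta,t,n)$. By (3), every surface $\Sigma'$ in $N$ satisfies
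$$L(\Sigma')=\int_{\Sigma'}(H-\langle X,\nu\rangle)^2\,d\mu+I_F(\Sigma'). \tag{9}$$
The square term and its first variation vanish at $S$. Since $S$ is critical for $L$, we conclude that $L(S)=I_F(S)$ and $F'=0$.

Now $\ell\to0$ and $\kappa\to1$ smoothly, so $X$ converges smoothly to the Euclidean field $2x/(1+|x|^2)=X_{0,1}$. By (4) with $r=0$,
$$F\to F_\infty=\frac{4e^{2t}}{(1+e^{2t})^2}=\frac1{\cosh^2t}\qquad\text{in }C^2.$$
Clearly $F_\infty'=0$. Since $F_\infty\ge1-t^2$ and $\int_\Sigma dA=4\pi+E$, we have $I_{F_\infty}(\Sigma)-I_{F_\infty}(S)\ge E-T$.

Both $\Sigma$ and $S$ are normalized, so $\ell$ has the same integral over each. Using (9), and then Lemma 4(a) with $G=F-F_\infty$, we obtain
$$W(\Sigma)-W(S)\ \ge\ I_F(\Sigma)-I_F(S)\ \ge\ E-T-o(1)(E+T). \tag{10}$$
The left side is at most $o(1)$, and $T\le\eta^2(4\pi+E)$. Hence $E\to0$ and $T\to0$.

*Step 2: using the constraints.* Write $d\mu=G_0\,dA$ and $x^i\,d\mu=G_i\,dA$ for $i=1,2,3$. Then $G_0\to e^{2t}$ and $G_i\to e^{3t}\theta^i$ in $C^2$. So $G_0'\to2$ and $G_i'\to3\theta^i$ uniformly.

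Normalization says that $I_{G_i}(\Sigma)=I_{G_i}(S)$ for $i=0,\dots,3$. Lemma 4(a) therefore gives
$$\|\Pi v\|\le o(1)\|v\|+C(E+T).$$
Since $E+T\to0$, it follows that $\|\Pi v\|^2\le o(1)(\|v\|^2+E+T)$. Lemma 4(b) and (c) now give
$$T\le\big(\tfrac13+o(1)\big)E.$$

*Step 3: conclusion.* Inserting this in (10),
$$W(\Sigma)-W(S)\ge\big(\tfrac23-o(1)\big)E\ge(2-o(1))\,T.$$
Measuring distance along vertical segments gives $\int_\Sigma\operatorname{dist}_\gamma(\cdot,S)^2\,d\mu\le(1+o(1))T$. Scaling back to $g$, we find that (1) holds for large $k$, a contradiction. ∎

### Proof of Theorem A

By (2), we can take $r<r_0$ so small that
$$w_*:=\min_{p\in M}w(p,r)<\min\{4\pi+\varepsilon,\,5\pi\}.$$
Let $\Sigma$ be any surface of area $4\pi r^2$ with $W(\Sigma)\le w_*$, and let $p$ be a centre. Theorem B gives
$$w_*\ge W(\Sigma)\ge w(p,r)+r^{-4}\int_\Sigma\operatorname{dist}(\cdot,S_{p,r})^2\,d\mu\ge w_*.$$
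Hence $W(\Sigma)=w(p,r)=w_*$ and $\Sigma\subset S_{p,r}$. Since $\Sigma$ is closed, and embedded by Lemma 2, it equals $S_{p,r}$.

So the minimum of $W$ at this area is $w_*$, and the minimizers are exactly the spheres $S_{p,r}$ for which $p$ minimizes $w(\cdot,r)$. By Lemma 1 they are smooth, embedded and of the stated form, with $H>0$. By (2), each such $p$ satisfies $\operatorname{Sc}(p)\ge\max\operatorname{Sc}-Cr$. The last assertion follows from the compactness of $M$. ∎

**Remark.** Since $g_{b,-r}=g_{-b,r}$, the smooth function $w$ is even in $r$. The remainder in (2) is therefore $r^4$ times a smooth function, and $|\nabla\operatorname{Sc}(p)|\le Cr^2$ at every minimum of $w(\cdot,r)$; compare [Me]. If the limiting maximum of $\operatorname{Sc}$ is nondegenerate, the centres thus lie within $O(r^2)$ of it.
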